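\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title[Spherical maximal operators on hyperbolic spaces]
{A short proof of the spherical maximal theorem of complex order on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B25, 43A85, 35L05}
\keywords{Spherical maximal operators, hyperbolic spaces, upper half-space model,
fractional integration, local smoothing.}

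\begin{document}

\begin{abstract}
Let $\fm^\alpha$ be El Kohen's spherical maximal operator of complex order $\alpha$ on
$\HH^n$, $n\ge2$. We give short proofs of the necessary and the sufficient conditions for its
$L^p$ boundedness found by Chen, Shen, Wang and Yan, the latter in a larger range of $\alpha$.
In the upper half-space, hyperbolic means are weighted Euclidean means. Once the order has been
lowered by fractional integration, the weight decays exponentially, and a single pointwise
inequality reduces all radii at once to local smoothing for the Euclidean wave equation.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

\subsection{Background}
Let $\chi_\alpha(u)=u_+^{\alpha-1}/\Gamma(\alpha)$, continued analytically to an entire family
of distributions on $\R$. Each $\chi_\alpha$ is nonzero and homogeneous of degree $\alpha-1$,
$\chi_0$ is the Dirac mass, and $\chi_\alpha*\chi_\beta=\chi_{\alpha+\beta}$. Stein's spherical
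means of order $\alpha$ on $\R^n$, $n\ge 2$, are
\begin{equation}\label{eq:stein}
\fM^\alpha_r g(x)=r^{2-n-2\alpha}\int_{\R^n}\chi_\alpha\big(r^2-|w-x|^2\big)\,g(w)\,dw,
\qquad r>0 .
\end{equation}
We recall some results on the $L^p$ boundedness of $\sup_{r>0}|\fM^\alpha_r g|$.

\smallskip
(i) Stein \cite{St76} proved it for $\Re\alpha>1-n+n/p$ if $1<p\le2$, and for
$\Re\alpha>(2-n)/p$ if $2\le p\le\infty$.

\smallskip
(ii) Bourgain \cite{Bo} settled the case $n=2$, $\alpha=0$, $p>2$. Mockenhaupt, Seeger and
Sogge \cite{MSS} derived this case from local smoothing for the wave equation.

\smallskip
(iii) Miao, Yang and Zheng \cite{MYZ} enlarged Stein's range for $p>2$ by means of the
decoupling theorem of Bourgain and Demeter \cite{BD}.

\smallskip
(iv) Liu, Shen, Song and Yan \cite{LSSY} showed that for $p>2$ one needs
$\Re\alpha\ge\max\{1/p-(n-1)/2,\,(1-n)/p\}$. Using the work of Guth, Wang and Zhang
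\cite{GWZ}, they also showed that strict inequality suffices when $n=2$.

\subsection{Main results}
Write $d$ and $V$ for the distance and the volume on the hyperbolic space $\HH^n$. El Kohen
\cite{EK} introduced the means
\begin{equation}\label{eq:def}
M^\alpha_tf(z)=\frac{(\sinh t)^{2-n}}{(\cosh t-1)^{\alpha}}
\int_{\HH^n}\chi_\alpha\big(\cosh t-\cosh d(z,w)\big)\,f(w)\,dV(w)
\end{equation}
and the maximal operator $\fm^\alpha f=\sup_{t>0}|M^\alpha_tf|$. In \cite{CSWY,EK} the kernel
is written on the hyperboloid, in terms of $[e^tz-w]=2e^t(\cosh t-\cosh d(z,w))$; the operator
is the same. For smooth $f$, \eqref{eq:def} is entire in $\alpha$ and depends only on the
values of $f$ near the closed ball of radius $t$ about $z$. Up to a constant, $M^0_tf(z)$ is
the average of $f$ over the boundary of this ball. We call $\fm^\alpha$ bounded on $L^p$ if
$\|\fm^\alpha f\|_p\le C\|f\|_p$ for $f\in C_c^\infty(\HH^n)$. By truncation, the inequality
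then holds for all smooth $f\in L^p$.

El Kohen \cite[Theorem 3]{EK} proved boundedness in Stein's range (i), and Ionescu \cite{Io}
proved the analogue of Bourgain's theorem. Put
\[
p_2=4,\qquad p_n=\frac{2(n+1)}{n-1}\ \ (n\ge3),\qquad
\varepsilon_n(p)=\min\Big\{\frac1p,\ \frac{p-2}{p(p_n-2)}\Big\}.
\]
The main theorem of Chen, Shen, Wang and Yan \cite[Theorem 1.2]{CSWY} states that $\fm^\alpha$
is bounded on $L^p(\HH^n)$ if $2<p<\infty$ and
\begin{equation}\label{eq:cswy}
\Re\alpha>\frac{2-n}{p}-\frac{\varepsilon_n(p)}{p_n}.
\end{equation}
They also gave necessary conditions for real $\alpha$ \cite[Theorem 1.1]{CSWY}. These two
results are contained in the following theorems.

\begin{thm}\label{thm:nec}
Let $n\ge2$, $\alpha\in\CC$ and $1<p\le\infty$. If $\fm^\alpha$ is bounded on $L^p(\HH^n)$, then
\[
\Re\alpha>1-n+\frac np\qquad\text{and}\qquad
\Re\alpha\ge\max\Big\{\frac1p-\frac{n-1}2,\ \frac{1-n}p\Big\}.
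\]
\end{thm}

\begin{thm}\label{thm:suf}
Let $n\ge2$ and $2<p<\infty$. The operator $\fm^\alpha$ is bounded on $L^p(\HH^n)$ whenever
\[
\Re\alpha>\alpha_n(p):=\frac{2-n}p-\varepsilon_n(p).
\]
In particular, it is bounded in the range \eqref{eq:cswy}.
\end{thm}

Our contribution is the proof rather than the range. The argument of \cite{CSWY} expands the
spherical multipliers of $M^\alpha_t$, treats three ranges of radii separately, and uses local
smoothing with variable coefficients \cite{BHS,GLMX}. The closest work to ours is the recent
paper of Wang \cite{W}. It reaches the threshold in (iv) assuming Sogge's Euclidean local
smoothing conjecture \cite{So}, which is a theorem for $n=2$ \cite{GWZ} and of which a proof in
all dimensions has been announced \cite{OAI}. For $t\le10$, Wang uses an exact formula
expressing $M^\alpha_t$ through $\fM^\alpha_r$, in coordinates due to Wang and Yan \cite{WY}.
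For $t\ge10$, the kernel is decomposed by height, location and frequency, and the pieces are
handled by an estimate for oscillatory integrals with quadratic phase
\cite[Proposition 4.7]{WY}.

We show that no separate argument for large radii is needed. At order $\beta$, the exact formula
contains the factor $(1+\cosh t)^\beta$. If $\beta$ is close enough to $-(n-1)/2$, this factor
outweighs all the other weights. Stein's device \cite{St76} of writing means of order $\alpha$
as fractional integrals of means of lower order lets us work at such a $\beta$, and it removes
the supremum at the same time. The outcome is the pointwise inequality \eqref{eq:key}, which
covers all $t>0$ and only has to be integrated. We do not split the range of $t$, cover
$\HH^n$ by balls, differentiate in $t$, or analyse any kernel on $\HH^n$.

Apart from textbook harmonic analysis, two results are quoted. One is the constant coefficient
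estimate in Lemma~\ref{lem:ls}, whose variable coefficient version is the input of \cite{CSWY}.
The other, needed only when $n=2$ and $p\le3$, is El Kohen's $L^2$ bound, which \cite{CSWY} and
\cite{W} use as well.

Section~\ref{sec:2} contains the two formulas just mentioned. Theorem~\ref{thm:nec} is proved in
Section~\ref{sec:3}, and Theorem~\ref{thm:suf}, independently, in Section~\ref{sec:4}.

\section{Spherical means on the hyperbolic space}\label{sec:2}

We use the model $\HH^n=\{z=(z',z_n)\in\R^{n-1}\times\R:z_n>0\}$, in which
\begin{equation}\label{eq:model}
dV(z)=z_n^{-n}\,dz,\qquad \cosh d(z,w)=\frac{|z'-w'|^2+z_n^2+w_n^2}{2z_nw_n}.
\end{equation}
Dilations are isometries, and $d(z,w)\ge|\log z_n-\log w_n|$. To $z\in\HH^n$ and $t>0$ we
always associate
\[
x=(z',z_n\cosh t),\qquad r=z_n\sinh t .
\]
These are the Euclidean centre and radius of the sphere $\{w:d(z,w)=t\}$, because
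\eqref{eq:model} gives
\begin{equation}\label{eq:sphere}
2z_nw_n\big(\cosh t-\cosh d(z,w)\big)=r^2-|w-x|^2 .
\end{equation}
The map $(z,t)\mapsto(x,r)$ is injective with Jacobian $z_n$, and
\begin{equation}\label{eq:jac}
\frac{dz\,dt}{\sinh t}=\frac{dx\,dr}{r},\qquad |x-z|=z_n(\cosh t-1)\le r .
\end{equation}
The first formula is \cite[(3.2)]{W}; see also \cite[Proposition 3.1]{WY}.

\begin{lem}\label{lem:id}
Let $\beta\in\CC$ and $f\in C_c^\infty(\HH^n)$. Put $g(w)=w_n^{1-n-\beta}f(w)$, extended by zero
to $\R^n$. Then
\[
M^\beta_tf(z)=2^{1-\beta}(1+\cosh t)^\beta\,z_n^{\beta+n-1}\,\fM^\beta_rg(x).
\]
\end{lem}

\begin{proof}
By \eqref{eq:sphere}, homogeneity and \eqref{eq:stein}, the integral in \eqref{eq:def} at order
$\beta$ equals $(2z_n)^{1-\beta}r^{2\beta+n-2}\fM^\beta_rg(x)$. Now use $r=z_n\sinh t$ and
$\sinh^2t=(\cosh t-1)(\cosh t+1)$.
\end{proof}

In particular, $M^\beta_tf(z)$ is continuous in $(z,t)$ and stays bounded as $t\to0$, locally
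uniformly in $\beta$. The second formula is the hyperbolic form of Stein's fractional integration.

\begin{lem}\label{lem:frac}
Let $f\in C_c^\infty(\HH^n)$ and $\Re\alpha>\Re\beta$. If $\Re\beta>-n/2$, or if
$z\notin\supp f$, then
\[
M^\alpha_tf(z)=\frac1{\Gamma(\alpha-\beta)}\int_0^1(1-v)^{\alpha-\beta-1}v^\beta
\Big(\frac{\sinh s}{\sinh t}\Big)^{n-2}M^\beta_sf(z)\,dv,
\]
where $s\in(0,t)$ is defined by $\cosh s-1=v(\cosh t-1)$.
\end{lem}

\begin{proof}
For $\Re\beta>0$, insert $\chi_\alpha=\chi_{\alpha-\beta}*\chi_\beta$ in \eqref{eq:def} and
apply Fubini's theorem. Then continue analytically in $\beta$, keeping $\alpha-\beta$ fixed.
Since $\sinh s\le v^{1/2}\sinh t$, the integrand is $O(v^{\Re\beta+n/2-1})$ as $v\to0$. If
$z\notin\supp f$, it vanishes for small $v$.
\end{proof}

\begin{lem}\label{lem:sup}
Let $\beta>-n/2$ be real, $\epsilon>0$, $1<p<\infty$ and $f\in C_c^\infty(\HH^n)$.
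\begin{enumerate}
\item[(i)] If $\Re\alpha\ge\beta+\epsilon$, then
$\fm^\alpha f\le C_{\beta,\epsilon}\,|\Gamma(\alpha-\beta)|^{-1}\,\fm^\beta f$.
\item[(ii)] If $\Re\alpha>\beta+1/p$ and $|M^\beta_sf(z)|\le A+B(s)$ for all $s>0$, with
$A,B\ge0$, then
\[
\big(\fm^\alpha f(z)\big)^p\le C_{\alpha,\beta,p}
\Big(A^p+\int_0^\infty B(s)^p\,\frac{1+\cosh s}{\sinh s}\,ds\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $\omega(v)=(1-v)^{\Re\alpha-\beta-1}v^{\beta+n/2}$. By Lemma~\ref{lem:frac},
\[
|M^\alpha_tf(z)|\le\frac1{|\Gamma(\alpha-\beta)|}\int_0^1\omega(v)\,|M^\beta_sf(z)|\,\frac{dv}v,
\qquad\text{and}\qquad \frac{dv}{v}=\frac{1+\cosh s}{\sinh s}\,ds .
\]
Since $\omega\in L^1(dv/v)$, we get (i). If $\Re\alpha>\beta+1/p$, then also
$\omega\in L^{p'}(dv/v)$, and H\"older's inequality gives (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:nec}}\label{sec:3}

We use the three configurations of \cite{CSWY}, the first in dual form. Throughout this section
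$\fm^\alpha$ is bounded on $L^p(\HH^n)$, and $o=(0,1)\in\HH^n$.

\begin{lem}
We have $\Re\alpha>1-n+n/p$.
\end{lem}

\begin{proof}
Take $t=d(z,o)$, and put $y=w-o$ and $\xi=x-o=(z',(|z|^2-1)/2)$. Then $r=|\xi|$, so
$r^2-|w-x|^2=2\xi\cdot y-|y|^2$. We may use $\xi$ in place of $z$ as a coordinate near the
Euclidean ball $Q=\{|\xi-o|\le1/2\}$, on which $t\sim1$. Since $\chi_\alpha$ does not vanish
near $0$, there is a smooth $h$ supported in $Q$ with $\int h(\xi)\chi_\alpha(2\xi_1)\,d\xi\ne0$.
Set
\[
K(y)=\int h(\xi)\,\chi_\alpha(2\xi\cdot y-|y|^2)\,d\xi,\qquad y\neq0 .
\]
Integrating the formula of Lemma~\ref{lem:id} in $\xi$, we obtain
\[
\Big|\int K(y)\,g(o+y)\,dy\Big|\le C\|\fm^\alpha f\|_p\le C\|g\|_{L^p(\R^n)}
\]
for all smooth $g$ with compact support in $\{0<|w-o|<1/2\}$. Thus $K\in L^{p'}$ near $0$. On the
other hand, for $|\theta|=1$ and $\rho>0$,
\[
K(\rho\theta)=\rho^{\alpha-1}\int h(\xi)\,\chi_\alpha(2\xi\cdot\theta-\rho)\,d\xi .
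\]
The last integral is continuous in $(\rho,\theta)$ up to $\rho=0$, and is nonzero at $\rho=0$,
$\theta=(1,0,\dots,0)$. Hence $|K(y)|\ge c|y|^{\Re\alpha-1}$ for small $y$ in an open cone. This
forces $(\Re\alpha-1)p'>-n$, as claimed.
\end{proof}

\begin{lem}
We have $\Re\alpha\ge(1-n)/p$ and $\Re\alpha\ge1/p-(n-1)/2$.
\end{lem}

\begin{proof}
Fix a real number $a>\Re\alpha$ that is not an integer, and let $\delta>0$ be small. Suppose
that $A,Z\subset\HH^n$ are open, and that for each $z\in Z$ there is $t\in[1/2,2]$ with
$\delta\le t-d(z,w)\le C\delta$ for all $w\in A$. Choose $f\in C_c^\infty(A)$ with $0\le f\le1$
and $\int f\,dV\ge V(A)/2$. On $A$, the kernel of $M^a_t$ has constant sign and size
$\sim\delta^{a-1}$. As $d(z,A)\ge1/4$, Lemma~\ref{lem:frac} gives
$|M^a_tf(z)|\le C\fm^\alpha f(z)$. Therefore
\begin{equation}\label{eq:test}
\delta^{a-1}\,V(A)\,V(Z)^{1/p}\le C\,V(A)^{1/p}.
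\end{equation}

First take $A=\{1<d(w,o)<1+\delta\}$, $Z=\{d(z,o)<\delta\}$ and $t=1+3\delta$. Then
$V(A)\sim\delta$ and $V(Z)\sim\delta^n$, so \eqref{eq:test} gives $a\ge(1-n)/p$.

Next take $A=\{|w'|<\delta^{1/2},\,|w_n-1|<\delta\}$ and $Z=\{|z'|<\delta^{1/2},\,2<z_n<3\}$. By
\eqref{eq:model}, $d(z,w)=\log z_n+O(\delta)$, so we may take $t=\log z_n+C'\delta$. Now
$V(A)\sim\delta^{(n+1)/2}$ and $V(Z)\sim\delta^{(n-1)/2}$, so \eqref{eq:test} gives
$a\ge1/p-(n-1)/2$. Finally let $a\downarrow\Re\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:suf}}\label{sec:4}

Let $|D|=\sqrt{-\Delta}$ on $\R^n$. For $2\le p<\infty$ and $\sigma\ge0$, consider the local
smoothing estimate
\begin{equation}\label{eq:ls}
\Big(\int_1^2\big\|e^{ir|D|}g\big\|_{L^p(\R^n)}^p\,dr\Big)^{1/p}\le C\|g\|_{W^{\sigma,p}(\R^n)} .
\end{equation}
We quote the following result from \cite{GWZ} for $n=2$. For $n\ge3$ it is the well-known
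consequence of the decoupling theorem \cite{BD}; see \cite{BHS,MYZ}.

\begin{lem}\label{lem:ls}
The estimate \eqref{eq:ls} holds for $p=p_n$ and every $\sigma>(n-1)/2-n/p_n$.
\end{lem}

We need \eqref{eq:ls} in a dilation invariant form. The passage is standard; compare
\cite{MSS} and \cite[Section 3]{W}. Write $\varphi_r=r^{-n}\varphi(\cdot/r)$.

\begin{lem}\label{lem:euc}
Assume \eqref{eq:ls}, and let $\beta>\sigma-(n-1)/2$ be real. There is a Schwartz function
$\varphi$ such that $E_rg=\fM^\beta_rg-\varphi_r*g$ satisfies
\[
\int_0^\infty\!\!\int_{\R^n}|E_rg(x)|^p\,\frac{dx\,dr}r\le C\|g\|^p_{L^p(\R^n)},
\qquad g\in C_c^\infty(\R^n).
\]
\end{lem}

\begin{proof}
We have $\fM^\beta_r=m(r|D|)$, where $m(\lambda)$ is a constant multiple of
$\lambda^{-\nu}J_\nu(\lambda)$ with $\nu=\beta+n/2-1$; see \cite{St76}. The function $m$ is smooth
and even. By the asymptotics of Bessel functions \cite[Chapter VIII]{St93}, for $\lambda\ge1$,
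\[
m(\lambda)=\sum_\pm e^{\pm i\lambda}a_\pm(\lambda),\qquad
|a_\pm^{(k)}(\lambda)|\le C_k\lambda^{-\beta-(n-1)/2-k}.
\]
Take a smooth partition of unity $1=\sum_{j\ge0}\eta_j$ on $[0,\infty)$ with
$\supp\eta_0\subset[0,2]$ and $\eta_j=\eta(2^{-j}\cdot)$ for $j\ge1$, where
$\supp\eta\subset[1/2,2]$. Define $\widehat\varphi(\xi)=(\eta_0m)(|\xi|)$, so that
$E_r=\sum_{j\ge1}(\eta_jm)(r|D|)$. Let $P_k=\psi(2^{-k}|D|)$, where $\psi\in C_c^\infty(0,\infty)$
equals $1$ on $[1/4,2]$. For $1\le r\le2$ and $j\ge1$,
\[
(\eta_jm)(r|D|)g=\sum_\pm(\eta_ja_\pm)(r|D|)\,e^{\pm ir|D|}P_jg,
\]
and the kernel of $(\eta_ja_\pm)(r|D|)$ has $L^1$ norm $O(2^{-j(\beta+(n-1)/2)})$. Put
$c=\beta+(n-1)/2-\sigma>0$. Then \eqref{eq:ls} and its complex conjugate give
\[
\int_{2^{-k}}^{2^{1-k}}\|(\eta_jm)(r|D|)g\|_p^p\,\frac{dr}r\le C2^{-cjp}\|P_{j+k}g\|_p^p
\]
for $k=0$, and hence by dilation for all $k\in\Z$. Sum over $k$ using
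$\|(P_kg)_k\|_{\ell^p(L^p)}\le C\|g\|_p$, which follows by interpolation between $p=2$ and
$p=\infty$. Then take $p$-th roots and sum over $j$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:main}
Assume that \eqref{eq:ls} holds, with $p>\frac{n+1}{n-1}$ and $0\le\sigma<\frac{n-1}{2p}$. Then
$\fm^\alpha$ is bounded on $L^p(\HH^n)$ whenever $\Re\alpha>\sigma+\frac1p-\frac{n-1}2$.
\end{prop}

\begin{proof}
Choose a real $\beta$ with
\[
\sigma-\frac{n-1}2<\beta<\min\Big\{\Re\alpha-\frac1p,\ \frac{n-1}{2p}-\frac{n-1}2\Big\},
\]
and put $\kappa=\beta+1/p$ and $\gamma=\beta+n-1-n/p$. Then
\[
\kappa+\gamma=2\beta+(n-1)\Big(1-\frac1p\Big)<0,\qquad
\kappa-\gamma=\frac{n+1}p-(n-1)<0 .
\]
Hence $\delta:=-\kappa-|\gamma|$ is positive, and $\kappa$ is negative.

Suppose first that $f\in C_c^\infty(\HH^n)$ is supported in the slab $\{|\log w_n|\le1\}$. Let
$g=w_n^{1-n-\beta}f$, so that $\|g\|_{L^p(\R^n)}\sim\|f\|_{L^p(\HH^n)}$, and write $u=\log z_n$.
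The mean $M^\beta_tf(z)$ vanishes unless $t\ge|u|-1$. For such $t$ we have
$(1+\cosh t)^\kappa e^{\gamma u}\le Ce^{-\delta|u|}$, that is,
\[
(1+\cosh t)^\beta z_n^{\beta+n-1}\le Ce^{-\delta|u|}\,z_n^{n/p}\,(1+\cosh t)^{-1/p}.
\]
Since $|x-z|\le r$, we also have $|\varphi_r*g(x)|\le C\mathcal Mg(z)$, where $\mathcal M$ is the
Hardy--Littlewood maximal operator of $\R^n$. So Lemma~\ref{lem:id} gives, for all $t>0$,
\[
|M^\beta_tf(z)|\le Ce^{-\delta|u|}\,z_n^{n/p}
\Big(\mathcal Mg(z)+(1+\cosh t)^{-1/p}\,|E_rg(x)|\Big).
\]
By Lemma~\ref{lem:sup}(ii),
\begin{equation}\label{eq:key}
e^{\delta p|u|}\big(\fm^\alpha f(z)\big)^p\,z_n^{-n}
\le C\big(\mathcal Mg(z)\big)^p+C\int_0^\infty|E_rg(x)|^p\,\frac{dt}{\sinh t}.
\end{equation}
Integrate with respect to $dz$. By the maximal theorem, the change of variables \eqref{eq:jac}
and Lemma~\ref{lem:euc},
\begin{equation}\label{eq:slab}
\int_{\HH^n}e^{\delta p|\log z_n|}\big(\fm^\alpha f(z)\big)^p\,dV(z)\le C\|f\|_p^p .
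\end{equation}

A general $f\in C_c^\infty(\HH^n)$ is the sum of the functions $f_l=\phi(\log w_n-l)f$, $l\in\Z$,
where $0\le\phi\in C_c^\infty(-1,1)$ and $\sum_l\phi(\cdot-l)=1$. By H\"older's inequality,
\[
\big(\fm^\alpha f(z)\big)^p\le C\sum_{l\in\Z}e^{\delta p|\log z_n-l|}\big(\fm^\alpha f_l(z)\big)^p .
\]
Dilation by $e^l$ is an isometry, so \eqref{eq:slab} bounds the integral of the $l$-th term by
$C\|f_l\|_p^p$. Since $\sum_l\|f_l\|_p^p\le\|f\|_p^p$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suf}]
For $p=2$, \eqref{eq:ls} holds with $\sigma=0$. Interpolating with Lemma~\ref{lem:ls}, we obtain
\eqref{eq:ls} for $2<p<p_n$ and $\sigma>\sigma_p$, where
\[
\sigma_p=0\quad(n=2),\qquad \sigma_p=\frac{n-1}2\Big(\frac12-\frac1p\Big)\quad(n\ge3).
\]
In both cases $\sigma_p+1/p-(n-1)/2=\alpha_n(p)$, and $\sigma_p<(n-1)/(2p)$ because $p<p_n\le4$.
Proposition~\ref{prop:main} therefore proves the theorem for $2<p<p_n$ if $n\ge3$, and for
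$3<p<4$ if $n=2$.

The other exponents follow by analytic interpolation, as in \cite{CSWY,EK,St76}. Suppose that
$\fm^{\beta_i}$ is bounded on $L^{q_i}$ for $i=0,1$, where $-n/2<\beta_0<\beta_1$ and
$q_0<\infty$. We claim that, for $0<\theta<1$, $\fm^\alpha$ is bounded on $L^p$ when
\begin{equation}\label{eq:int}
\frac1p=\frac{1-\theta}{q_0}+\frac\theta{q_1},\qquad
\Re\alpha>(1-\theta)\beta_0+\theta\beta_1 .
\end{equation}
Indeed, let $t(z)>0$ be measurable with finitely many values, let
$T_\alpha f(z)=M^\alpha_{t(z)}f(z)$, and fix $\epsilon>0$. By Lemma~\ref{lem:sup}(i) and Stirling's
formula, $T_\alpha$ extends to an analytic family of operators on $L^{q_0}$ in the strip
$\beta_0+\epsilon\le\Re\alpha\le\beta_1+\epsilon$, with norms $O(e^{C|\Im\alpha|})$. The same
bound holds on $L^{q_1}$ along the right edge of the strip. The constants do not depend on
$t(\cdot)$, so Stein's interpolation theorem \cite{St56} proves the claim.

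For $p\ge p_n$, take $(q_1,\beta_1)=(\infty,0)$, which is allowed because $M^0_t$ is a multiple of
an average. Let $q_0\uparrow p_n$ and $\beta_0\downarrow\alpha_n(q_0)$. The threshold in
\eqref{eq:int} tends to $p_n\alpha_n(p_n)/p=(1-n)/p=\alpha_n(p)$.

For $n=2$ and $2<p\le3$, we use El Kohen's result \cite[Theorem 3]{EK} that $\fm^{\beta_1}$ is
bounded on $L^2(\HH^2)$ for $\beta_1>0$. Take $q_0=7/2$ and $q_1=2$, and let
$\beta_0\downarrow\alpha_2(7/2)$ and $\beta_1\downarrow0$. The threshold tends to
$1/p-1/2=\alpha_2(p)$.
\end{proof}

\begin{rk}
Sogge's conjecture asserts \eqref{eq:ls} for $p=2n/(n-1)$ and every $\sigma>0$. These parameters
are admissible in Proposition~\ref{prop:main} when $\sigma$ is small. Applying \eqref{eq:int} with
$q_1=\infty$, and with El Kohen's bound for $q_1=2$ and $\beta_1>(2-n)/2$, we see that the
conjecture implies boundedness for $2<p<\infty$ and $\Re\alpha>\max\{1/p-(n-1)/2,(1-n)/p\}$. Thus
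the argument also reproves the main theorem of \cite{W}.
\end{rk}

\begin{rk}
The proof does not depend on the sharpness of Lemma~\ref{lem:ls}. For example, when $n=2$, the
estimate of \cite{MSS}, which is \eqref{eq:ls} with $p=4$ and $\sigma>1/8$, leads in the same way
to the threshold $-1/8$ at $p=4$. This is below the value $-1/16$ in \eqref{eq:cswy}, so after
interpolation it already gives the whole range \eqref{eq:cswy} on $\HH^2$.
\end{rk}

\end{document}
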